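\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxsize=1.25em,centertableaux]{ytableau}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\lin}{lin}

\title[Right keys, flows, and stretched key coefficients]{Right keys, integer flows, and the failure of positivity for stretched key coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandersson and Alhajjar conjectured that the coefficient of $x^{t\mu}$ in the key polynomial $\kappa_{t\alpha}$ is a polynomial in $t$ with nonnegative coefficients. This extends the King--Tollu--Toumazet conjecture on stretched Kostka numbers. We show that the extension is false, already for flagged Schur functions of staircase shape. We turn a bound on the right key into a zero pattern for an integer flow. For flows on a chain of triangles, a combination of two derivatives of the counting polynomial is the squared norm of an explicit polynomial, and this norm is too large to be compatible with positivity. We obtain explicit counterexamples, and we show that the coefficient of $t^k$ can be negative for every $k\geq 1$. The same failure occurs for refined Littlewood--Richardson coefficients. In the opposite direction, using the description of right keys by suprema of decreasing subwords due to Lapointe and Pena, we prove the companion conjecture on $\kappa_{t\alpha}(1,\dots,1)$ for all key polynomials of hook shape.
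\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

The Kostka number $K_{\lambda\mu}$ is the coefficient of $x^\mu$ in the Schur polynomial $s_\lambda(x)$. Dilating both of its indices produces a function
\begin{equation}\label{eqKostka}
t\longmapsto K_{t\lambda,t\mu},
\end{equation}
which is known to be a polynomial \cite{DW}. King, Tollu and Toumazet \cite{KTT} conjectured that this polynomial has nonnegative coefficients, and that the same is true for stretched Littlewood--Richardson coefficients. The second statement was recently established for partitions with at most five parts \cite{Fer}. See also \cite{GPS} for recent work on the polynomials \eqref{eqKostka}.

Schur polynomials belong to the larger family of key polynomials $\kappa_\alpha(x)$, or Demazure characters, which are indexed by weak compositions. By a theorem of Lascoux and Sch\"utzenberger \cite{LS}, $\kappa_\alpha$ is the generating function of the tableaux whose right key is bounded by a tableau attached to $\alpha$. Write $K_{\alpha,\mu}$ for the coefficient of $x^\mu$ in $\kappa_\alpha$. Alexandersson and Alhajjar \cite{AA} conjectured that each of the two functions
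\begin{equation}\label{eqweight}
t\longmapsto K_{t\alpha,t\mu}
\end{equation}
and
\begin{equation}\label{eqdim}
t\longmapsto \kappa_{t\alpha}(1,\dots,1)
\end{equation}
is a polynomial with nonnegative coefficients. The polynomiality of \eqref{eqweight} is treated by Alexandersson in \cite{Ale}. The positive results closest to \eqref{eqdim} are those of Ferroni, Morales and Panova \cite{FMP} on order polynomials of skew shapes, and their extension to marked order polytopes by Jochemko and Menon \cite{JM}. To our knowledge, the question of positivity had not been decided for either function.

The aim of this article is to disprove the conjecture on \eqref{eqweight}. Consider the two compositions with $2d+2$ parts
\begin{equation}\label{eqfamily}
\begin{aligned}
\alpha&=(0,1,\;2d,2d+1,\;2d-2,2d-1,\;\dots,\;2,3),\\
\mu&=(1,2d,\;2d,2d-1,2d-2,\dots,2,1).
\end{aligned}
\end{equation}
We will see that $K_{t\alpha,t\mu}$ is a polynomial of degree $3d$, and that it has a negative coefficient for every even $d\geq 100$ (Theorem~\ref{theomain}). In these examples $\kappa_{t\alpha}$ is a flagged Schur function, so that bounding the entries in each row of a tableau is already enough to destroy positivity. The failure is also large. In a closely related family, the coefficient of $t$ is smaller than $-d!/11^d$ for infinitely many $d$ (Theorem~\ref{theolinear}).

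Lapointe and Pena \cite{LP} describe each column of the right key as the supremum of a set of decreasing subwords. With this description they show that, under the RSK correspondence, an inequality between right keys amounts to the vanishing of a matrix outside a staircase (see \cite{Pena} for skew shapes). We use a similar translation inside a single weight space. The tableaux counted by $K_{t\alpha,t\mu}$ are encoded by matrices, the weight becomes a conservation law, and the bound on the right key becomes a zero pattern. The result is a set of integer flows on a graph. For Schur polynomials this encoding gives the complete graph, whereas for key polynomials the graph can be long and thin.

Long and thin graphs are a known source of negative coefficients. Stanley's polynomial $\sum_{y=0}^t(y+1)^d$, whose linear coefficient is negative for $d=20$ (see \cite{LT}), counts flows on a chain of $d$ double edges with one further edge joining its two ends. That graph does not arise from our encoding, in which every vertex is joined to the sink, and the Bernoulli numbers that settle Stanley's example are then no longer available. We replace them by an identity of the form
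\begin{equation}\label{eqintro}
f'(-1)-f'(-2)=\pm\int_0^1 G(r)^2\,\frac{dr}{(1-r)r^3},
\end{equation}
where $f(t)=K_{t\alpha,t\mu}$ and where $G$ is a polynomial whose leading coefficient grows factorially with $d$. If $f$ had nonnegative coefficients, the left-hand side would grow at most exponentially. The identity \eqref{eqintro} is reminiscent of the formula of Grosset and Veselov \cite{GV}, which expresses Bernoulli numbers as squared norms of derivatives of a soliton.

We should say what is not proved here. Our examples are not Schur polynomials, and they do not decide the conjecture of King, Tollu and Toumazet. They do not contradict the conjecture on \eqref{eqdim} either. For that conjecture we only obtain a special case: suprema of decreasing subwords give a positive formula whenever $\alpha$ is a rearrangement of a hook (Theorem~\ref{theohook}). Finally, we have not tried to find the smallest counterexample.

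The plan is the following. Section~\ref{secprelim} recalls key polynomials and right keys, and collects a few identities on generating series. Section~\ref{secflows} passes from right keys to flows. The negative coefficients are found in Section~\ref{secneg}. Section~\ref{secfurther} deals with coefficients of prescribed degree, with refined Littlewood--Richardson coefficients, and with hook shapes.

\section{Preliminaries}\label{secprelim}

We fix here our notation and state the two results on right keys that will be used.

\subsection{Tableaux and key polynomials}

Tableaux are semistandard and drawn in English notation. For two tableaux of the same shape, $T\leq T'$ means that the inequality holds in every cell. Given a weak composition $\alpha=(\alpha_1,\dots,\alpha_n)$, we let $\alpha^+$ be its weakly decreasing rearrangement. We let $\key(\alpha)$ be the tableau of shape $\alpha^+$ whose $k$th column consists of the letters $i$ such that $\alpha_i\geq k$.

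Let $s_i$ exchange $x_i$ and $x_{i+1}$, and let $\pi_if=(x_if-x_{i+1}s_if)/(x_i-x_{i+1})$. The key polynomials are defined by $\kappa_\alpha=x^\alpha$ if $\alpha$ is weakly decreasing, and by $\kappa_\alpha=\pi_i\kappa_{s_i\alpha}$ if $\alpha_i<\alpha_{i+1}$. Lascoux and Sch\"utzenberger \cite{LS} attach to each tableau $T$ a tableau $K_+(T)$ of the same shape, called its right key, and prove that
\begin{equation}\label{eqLS}
\kappa_\alpha(x)=\sum_T x^T,
\end{equation}
where $T$ runs over the tableaux of shape $\alpha^+$ such that $K_+(T)\leq\key(\alpha)$. A polynomial that agrees with $K_{t\alpha,t\mu}$ at all integers $t\geq0$, for some $\alpha$ and $\mu$, will be called a \emph{stretched key coefficient}.

\subsection{Right keys as suprema}

The reading word of a tableau lists its rows from bottom to top, each from left to right. A word is decreasing if its letters strictly decrease. A decreasing subword of a reading word thus contains at most one letter from each row. We let $T_k$ be the tableau formed by the columns $k,k+1,\dots$ of $T$, and we let $W(T_k)$ be the set of decreasing subwords of its reading word.

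The following description is all that we will need to know about $K_+(T)$. It is proved in \cite[Section~4.2]{LP}. An earlier algorithmic description can be found in \cite{Willis}.

\begin{theorem}[Lapointe--Pena]\label{theosup}
The $s$th largest entry in column $k$ of $K_+(T)$ is the largest letter that occurs in position $s$ of a word in $W(T_k)$.
\end{theorem}

Since column $k$ of $T$ belongs to $W(T_k)$, we have $T\leq K_+(T)$. The theorem also has the following immediate consequence.

\begin{corollary}\label{corocount}
Let $T$ have shape $\alpha^+$. Then $K_+(T)\leq\key(\alpha)$ if and only if, for every $k$ and every letter $a$, no word in $W(T_k)$ has more letters $\geq a$ than column $k$ of $\key(\alpha)$.
\end{corollary}

\subsection{Polynomials and their generating series}

For $P\in\mathbb Q[t]$, we let $\lin(P)=P'(0)$ be the linear coefficient of $P$. We let $SP$ be the polynomial such that $SP(t)=P(0)+\cdots+P(t)$ for all integers $t\geq 0$. We define a polynomial $F_P(r)$ by
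\[
\sum_{t\geq0}P(t)\,q^t=F_P(r),\qquad r=\frac1{1-q}.
\]
The map $P\mapsto F_P$ is linear and sends $B_k(t)=\binom{t+k-1}{k-1}$ to $r^k$ for $k\geq1$. In particular, $F_P$ is divisible by $r$, and $F_P(1)=P(0)$.

\begin{lemma}\label{lemseries}
For every polynomial $P$, we have
\begin{equation}\label{eqops}
F_{SP}=rF_P,\qquad F_{(t+1)P}=r^2\frac{d}{dr}\Bigl(\frac{r-1}{r}F_P\Bigr),
\end{equation}
and
\begin{equation}\label{eqlin}
\lin(P)=\int_0^1\frac{P(0)-F_P(r)/r}{1-r}\,dr.
\end{equation}
If $F_P$ is divisible by $r^3$, then we also have
\begin{equation}\label{eqder}
P'(-1)-P'(-2)=\int_0^1\frac{F_P(r)}{r^3}\,dr.
\end{equation}
\end{lemma}

\begin{proof}
Taking partial sums multiplies the generating series by $1/(1-q)$. Multiplying by $t+1$ amounts to multiplying the series by $q=(r-1)/r$ and then applying $d/dq=r^2\,d/dr$. This gives \eqref{eqops}.

By linearity, it suffices to check the last two identities on
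\[
B_k(t)=\frac{(t+1)\cdots(t+k-1)}{(k-1)!}.
\]
Both sides of \eqref{eqlin} are then equal to $1+\frac12+\cdots+\frac1{k-1}$. For $k\geq3$, the relation $B_k(t)-B_k(t-1)=B_{k-1}(t)$ shows that the left-hand side of \eqref{eqder} is $B_{k-1}'(-1)=1/(k-2)$, which is the value of the right-hand side.
\end{proof}

\section{Right keys and flows}\label{secflows}

We show in this section that certain key coefficients count integer flows. We first translate the bound on the right key, then the condition on the weight, and we finally specialize to the graphs that give our counterexamples.

Throughout the section, it is convenient to use the alphabet $\{0,1,\dots,N\}$ and to index compositions accordingly. We fix a weakly increasing function $h:\{1,\dots,N\}\to\{1,\dots,N\}$ such that $h(i)\geq i$ for all $i$.

\subsection{A staircase bound on the right key}

\begin{definition}
For $i=1,\dots,N$, let $w(i)$ be the largest letter that is at most $h(i)$ and different from $w(1),\dots,w(i-1)$. Let $w(N+1)$ be the remaining letter. We define $\alpha(h)$ by
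\[
\alpha(h)_{w(i)}=\lambda_i,\qquad\text{where } \lambda_i=N+1-i\quad(1\leq i\leq N+1).
\]
We also define $\mu$ by $\mu_0=1$, $\mu_1=\lambda_1-1$, and $\mu_i=\lambda_i$ for $2\leq i\leq N$.
\end{definition}

Observe that a column of length $\ell$ in $\key(t\alpha(h))$ consists of the letters $w(1),\dots,w(\ell)$. The next proposition says that $\kappa_{t\alpha(h)}$ is a flagged Schur function. That flagged Schur functions are key polynomials is due to Reiner and Shimozono \cite{RS}. Theorem~\ref{theosup} gives a short proof at the level of tableaux.

\begin{proposition}\label{propflag}
A tableau $T$ of shape $t\lambda$ satisfies $K_+(T)\leq\key(t\alpha(h))$ if and only if, for every $i$, the entries in row $i$ of $T$ are at most $h(i)$.
\end{proposition}

\begin{proof}
The letters $w(1),\dots,w(i)$ are distinct and at most $h(i)$. The entries in row $i$ of $\key(t\alpha(h))$ are therefore at most $h(i)$, and the condition is necessary because $T\leq K_+(T)$.

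Conversely, suppose that the condition holds, and let column $k$ have length $\ell$. Fix a letter $a$ and a word $u\in W(T_k)$. By Corollary~\ref{corocount}, we need to show that $u$ has no more letters $\geq a$ than the set $\{w(1),\dots,w(\ell)\}$. This is clear if all the elements of that set are $\geq a$, since $u$ has at most $\ell$ letters. Otherwise, let $i\leq\ell$ be the largest index such that $w(i)<a$, and let $p$ be the number of letters in the interval $[a,h(i)]$, which may be empty. By the choice of $w(i)$, these $p$ letters all occur among $w(1),\dots,w(i-1)$. The set thus has at least $p+\ell-i$ letters $\geq a$.

On the other hand, the letters of $u$ taken from the first $i$ rows are distinct and at most $h(i)$, so that at most $p$ of them are $\geq a$. The other rows of $T_k$ contribute at most $\ell-i$ letters to $u$.
\end{proof}

\subsection{From tableaux to flows}

Let $\Gamma_h$ be the directed graph on the vertices $0,1,\dots,N$ that has an edge $i\to j$ whenever $1\leq i<j\leq h(i)$, and an edge $i\to0$ for every $i\geq1$. We call $0$ the sink. A \emph{flow of size $t$} assigns a nonnegative integer $e_{ij}$ to each edge $i\to j$ in such a way that
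\begin{equation}\label{eqcons}
\sum_{j}e_{ij}-\sum_{k}e_{ki}=\begin{cases}t&\text{if } i=1,\\0&\text{if }2\leq i\leq N.\end{cases}
\end{equation}
Summing \eqref{eqcons} over the vertices $1,\dots,i$ shows that exactly $t$ units leave that set of vertices. In particular, the sink receives $t$ units, and at most $t$ units leave any given vertex.

\begin{proposition}\label{propflow}
For every integer $t\geq0$, the coefficient $K_{t\alpha(h),t\mu}$ is the number of flows of size $t$ on $\Gamma_h$.
\end{proposition}

\begin{proof}
By \eqref{eqLS} and Proposition~\ref{propflag}, we have to count the tableaux $T$ of shape $t\lambda$ and weight $t\mu$ whose row $i$ is bounded by $h(i)$. The entries in row $i$ of such a tableau are at least $i-1$. Let $m_i$ be the number of letters $i-1$ in row $i$, and set $m_{N+1}=0$. For $i<j\leq h(i)$, let $e_{ij}$ be the number of letters $j$ in row $i$.

A letter $i$ in row $i+1$ must lie below a letter $i-1$. Hence $e_{i0}:=m_i-m_{i+1}$ is nonnegative. For $i\geq 1$, the letter $i$ can only occur in rows $1,\dots,i+1$, and its number of occurrences is
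\begin{equation}\label{eqcount}
\sum_{k<i}e_{ki}+\Bigl(t\lambda_i-m_i-\sum_{j>i}e_{ij}\Bigr)+m_{i+1}
=t\lambda_i-\sum_je_{ij}+\sum_ke_{ki}.
\end{equation}
This is equal to $t\mu_i$ precisely when \eqref{eqcons} holds at $i$. We have thus attached to $T$ a flow of size $t$, from which $T$ can be recovered since $m_i=\sum_{k\geq i}e_{k0}$.

Conversely, given a flow of size $t$, define $m_i$ by this last formula. Let row $i$ begin with $m_i$ letters $i-1$ and end with $e_{ij}$ letters $j$ for each $j>i$, in weakly increasing order, and fill its other cells with the letter $i$. The final segment has length at most $t=t\lambda_i-t\lambda_{i+1}$, so that it lies strictly to the right of row $i+1$. It does not meet the initial segment, because $m_i\leq t\leq t\lambda_{i+1}$ when $i<N$, and because it is empty when $i=N$. The initial segment fits in the row since $m_i\leq t$.

Every cell of row $i+1$ therefore lies below a letter $i-1$ or $i$. The letters $i$ of row $i+1$ lie below letters $i-1$, since $m_{i+1}\leq m_i$, and the other letters of that row are larger than $i$. The filling is thus a tableau, and its rows satisfy the required bounds. It contains $m_1=t$ letters $0$, and \eqref{eqcount} shows that its weight is $t\mu$.
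\end{proof}

\begin{example}
Let $N=5$ and $(h(1),\dots,h(5))=(3,3,5,5,5)$. Then $(w(1),\dots,w(6))=(3,2,5,4,1,0)$, so that $\alpha(h)=(0,1,4,5,2,3)$ and $\mu=(1,4,4,3,2,1)$. The flow of size $1$ along the path $1\to3\to4\to0$ corresponds to the tableau
\[
\begin{ytableau}
0&1&1&1&3\\
1&2&2&2\\
2&3&4\\
3&4\\
5
\end{ytableau}
\]
\end{example}

\begin{remark}
If $h(i)=N$ for all $i$, then the bound on the right key is vacuous, the coefficient is an ordinary Kostka number, and $\Gamma_h$ is a complete graph. It is the right key that allows us to delete edges.
\end{remark}

\subsection{A chain of triangles}

\begin{definition}
Let $f_0(t)=1$. For $d\geq1$, let $f_d$ be the polynomial such that
\begin{equation}\label{eqfd}
f_d(t)=\sum_{y=0}^t(t-y+1)(y+1)f_{d-1}(y)
\end{equation}
for all integers $t\geq0$. Equivalently, $f_d=S^2\bigl((t+1)f_{d-1}\bigr)$.
\end{definition}

The polynomial $f_d$ has degree $3d$, and $f_d(0)=1$.

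\begin{proposition}\label{propchain}
For all $d\geq1$ and $j\geq0$, the polynomial $S^jf_d$ is a stretched key coefficient. When $j=0$, we have $f_d(t)=K_{t\alpha,t\mu}$ for the compositions $\alpha$ and $\mu$ in \eqref{eqfamily}.
\end{proposition}

\begin{proof}
Let $N=j+2d+1$, and define $h$ by
\[
h(i)=i+1\quad(1\leq i\leq j),\qquad h(i)=h(i+1)=i+2\quad(i=j+1,j+3,\dots,N-2),
\]
together with $h(N)=N$. Away from the sink, $\Gamma_h$ is a path of length $j$ followed by a chain of $d$ triangles.

We claim that, for $0\leq s\leq d$, there are $f_s(t)$ ways to send $t$ units from the vertex $i=N-2s$ to the sink. This is clear if $s=0$. If $s\geq1$, suppose that $y$ units reach the vertex $i+2$. We then have
\[
e_{i,i+2}+e_{i+1,i+2}=y,\qquad e_{i0}+e_{i+1,0}=t-y,\qquad e_{i,i+1}=e_{i+1,i+2}+e_{i+1,0}.
\]
These equations have $(y+1)(t-y+1)$ solutions, and the claim follows by induction from \eqref{eqfd}. Each of the first $j$ vertices splits what it receives between the sink and the next vertex, which has the effect of applying $S$. The first statement now follows from Proposition~\ref{propflow}.

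When $j=0$, the sequence $(w(1),\dots,w(N+1))$ is $(3,2,5,4,\dots,2d+1,2d,1,0)$, which gives \eqref{eqfamily}.
\end{proof}

\section{The negative coefficients}\label{secneg}

We now study the polynomials $f_d$. In terms of generating series, adding a triangle to the chain will turn out to be a derivation, which is skew-adjoint for a suitable scalar product. This produces squared norms, and we bound them from below using only their leading coefficients.

\subsection{A skew-adjoint operator}

Let
\[
X=(r-1)r^3\frac{d}{dr},\qquad G_d(r)=\frac{r-1}{r}\,F_{f_d}(r).
\]
We have $G_0=r-1$. By \eqref{eqops},
\begin{equation}\label{eqFG}
F_{f_d}=r^4G_{d-1}'\qquad\text{and}\qquad G_d=XG_{d-1}\qquad(d\geq1).
\end{equation}
It follows by induction that, for $m\geq1$,
\begin{equation}\label{eqfactor}
G_m=r^{2m+1}(r-1)\,g_m(r),
\end{equation}
where $g_m$ is a polynomial of degree $m-1$ with leading coefficient
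\[
c_m=1\cdot4\cdot7\cdots(3m-2).
\]
We can thus define the positive numbers
\[
I_m=\int_0^1G_m(r)^2\,\frac{dr}{(1-r)r^3}=\int_0^1g_m(r)^2\,r^{4m-1}(1-r)\,dr.
\]

\begin{lemma}\label{lemsquare}
For $m\geq1$, we have $\int_0^1G_{2m-1}(r)\,dr=(-1)^mI_m$.
\end{lemma}

\begin{proof}
For $a,b\geq1$, let
\[
\langle G_a,G_b\rangle=\int_0^1G_aG_b\,\frac{dr}{(1-r)r^3}.
\]
Since $G_a$ and $G_b$ vanish at $0$ and at $1$, an integration by parts gives
\[
\langle G_{a+1},G_b\rangle=-\int_0^1G_a'G_b\,dr=\int_0^1G_aG_b'\,dr=-\langle G_a,G_{b+1}\rangle.
\]
As $G_1=-(1-r)r^3$, the integral in the lemma is $-\langle G_{2m-1},G_1\rangle$. Applying the previous identity $m-1$ times, we find that it is equal to $(-1)^m\langle G_m,G_m\rangle$.
\end{proof}

The two identities that we need follow at once.

\begin{proposition}\label{propident}
For $m\geq1$, we have
\begin{equation}\label{eqA}
f_{2m}'(-1)-f_{2m}'(-2)=(-1)^{m-1}I_m
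\end{equation}
and
\begin{equation}\label{eqB}
\lin(S^2f_{2m-1})-2\lin(Sf_{2m-1})+\lin(f_{2m-1})=(-1)^mI_m.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eqder} and \eqref{eqFG}, the left-hand side of \eqref{eqA} is
\[
\int_0^1r\,G_{2m-1}'\,dr=-\int_0^1G_{2m-1}\,dr.
\]
By \eqref{eqops} and \eqref{eqlin}, the left-hand side of \eqref{eqB} is
\[
-\int_0^1\frac{(r-1)^2F_{f_{2m-1}}}{r(1-r)}\,dr=\int_0^1G_{2m-1}\,dr.
\]
We conclude in both cases with Lemma~\ref{lemsquare}.
\end{proof}

\begin{example}
We have $F_{f_1}=r^4$ and $F_{f_2}=4r^7-3r^6$, that is,
\[
f_1(t)=\binom{t+3}{3},\qquad f_2(t)=4\binom{t+6}{6}-3\binom{t+5}{5}.
\]
Hence $f_2'(-1)-f_2'(-2)=\frac45-\frac34=\frac1{20}$, in agreement with $I_1=\int_0^1r^3(1-r)\,dr=\frac1{20}$.
\end{example}

\subsection{A lower bound for the norms}

The next estimate comes from the classical extremal property of Jacobi polynomials, whose proof we include.

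\begin{proposition}\label{propbound}
For $m\geq1$, we have
\[
I_m\geq\frac{(m!)^2}{9m^3\,25^m}.
\]
\end{proposition}

\begin{proof}
Let $\rho(r)=r^{4m-1}(1-r)$, and define $J$ by
\[
\rho J=\Bigl(\frac{d}{dr}\Bigr)^{m-1}\Bigl(r^{5m-2}(1-r)^m\Bigr).
\]
Then $J$ is a polynomial of degree $m-1$ whose leading coefficient is $(-1)^{m-1}\gamma$, with $\gamma=(6m-2)!/(5m-1)!$. Let $g$ be any polynomial of degree $m-1$, with leading coefficient $c$. Integrating by parts $m-1$ times, with vanishing boundary terms, we get
\[
\int_0^1gJ\rho\,dr=(-1)^{m-1}c\,\beta,\qquad\text{where }\beta=(m-1)!\,\frac{(5m-2)!\,m!}{(6m-1)!}.
\]
Taking $g=J$ gives $\int_0^1J^2\rho\,dr=\gamma\beta$. Taking $g=g_m$ and using the Cauchy--Schwarz inequality, we obtain
\[
I_m\geq\frac{c_m^2\beta^2}{\gamma\beta}=\frac{c_m^2}{m\binom{6m-2}{m}\binom{6m-1}{m}}.
\]
Both binomial coefficients are at most $\binom{6m}{m}$, and the binomial theorem gives $\binom{6m}{m}\leq(6^6/5^5)^m<15^m$. Since $c_m\geq3^{m-1}(m-1)!$, the proposition follows.
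\end{proof}

\subsection{The counterexamples}

We can now prove our main result.

\begin{theorem}\label{theomain}
Let $d\geq100$ be even, and let $\alpha$ and $\mu$ be as in \eqref{eqfamily}. Then $t\mapsto K_{t\alpha,t\mu}$ is a polynomial of degree $3d$ that has a negative coefficient.
\end{theorem}

\begin{proof}
By Proposition~\ref{propchain}, the function is $f_d$. From \eqref{eqfd} we have
\[
f_d(1)=2+2f_{d-1}(1),\qquad f_d(2)=3+4f_{d-1}(1)+3f_{d-1}(2).
\]
It follows by induction that
\[
f_d(1)=3\cdot2^d-2,\qquad f_d(2)=\frac{21\cdot3^d+5}{2}-12\cdot2^d<11\cdot3^d.
\]
Write $d=2m$ and $f_d(t)=\sum_{k=0}^{6m}a_kt^k$, and suppose that $a_k\geq0$ for all $k$. Then \eqref{eqA} gives
\[
I_m=\Bigl|\sum_{k=1}^{6m}(-1)^{k}\,k\,(2^{k-1}-1)\,a_k\Bigr|\leq3m\sum_{k=0}^{6m}2^ka_k=3m\,f_d(2)<33m\cdot9^m.
\]
Together with Proposition~\ref{propbound}, this yields $(m!)^2<297\,m^4\,225^m$, and hence
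\begin{equation}\label{eqfalse}
m!<18\,m^2\,15^m.
\end{equation}
For $m=50$, the left-hand side of \eqref{eqfalse} exceeds $3\cdot10^{64}$, while the right-hand side is less than $4\cdot10^{63}$. When we pass from $m\geq50$ to $m+1$, the left-hand side is multiplied by $m+1$, and the right-hand side by less than $16$. Thus \eqref{eqfalse} fails for every $m\geq50$, which is a contradiction.
\end{proof}

\subsection{The linear coefficient}

The previous proof does not say which coefficient is negative. We will now locate one, at the price of no longer specifying $d$. We use Pringsheim's theorem \cite[Theorem~IV.6]{FS}: if a power series has finite radius of convergence $R$, and if all but finitely many of its coefficients are nonnegative, then it is singular at $z=R$.

\begin{lemma}\label{lemanalytic}
For $j\geq0$, the series
\[
E_j(z)=\sum_{d\geq0}\lin(S^jf_d)\,\frac{z^d}{d!}
\]
converges near $0$ and continues analytically along the whole real axis.
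\end{lemma}

\begin{proof}
Let $\varphi(z,r)$ be the solution of
\[
\frac{\partial\varphi}{\partial z}=(\varphi-1)\varphi^3,\qquad\varphi(0,r)=r.
\]
Since $0$ and $1$ are constant solutions, $\varphi(z,r)$ exists for all real $z$ when $0\leq r\leq1$. Solutions of a polynomial differential equation depend analytically on time and on the initial value, so that $\varphi$ is holomorphic in a neighborhood of $\mathbb R\times[0,1]$ in $\mathbb C^2$. The same is true of $\psi(z,r)=(\varphi(z,r)-1)/(r-1)$, because $\varphi(z,1)=1$.

The $d$th derivative of $\varphi-1$ with respect to $z$, taken at $z=0$, is $X^d(r-1)=G_d$. We thus have, for small $z$,
\[
\psi(z,r)=\sum_{d\geq0}\frac{F_{f_d}(r)}{r}\,\frac{z^d}{d!}.
\]
In particular $\psi(z,1)=e^z$, since $F_{f_d}(1)=f_d(0)=1$. The function $(e^z-r^j\psi(z,r))/(1-r)$ is therefore holomorphic in a neighborhood of $\mathbb R\times[0,1]$ as well, and its integral over $0\leq r\leq1$ is analytic at every real $z$. By \eqref{eqops} and \eqref{eqlin}, the Taylor series of that integral at $0$ is $E_j(z)$.
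\end{proof}

\begin{theorem}\label{theolinear}
There exists $j\in\{0,1,2\}$ such that the stretched key coefficients $S^jf_d$ satisfy
\[
\lin(S^jf_d)<-\frac{d!}{11^d}
\]
for infinitely many $d$.
\end{theorem}

\begin{proof}
Suppose that this is not the case. For each $j\in\{0,1,2\}$, all but finitely many coefficients of $E_j(z)+(1-z/11)^{-1}$ are then nonnegative. By Lemma~\ref{lemanalytic}, this function is analytic at every point of $[0,11)$. Pringsheim's theorem implies that its radius of convergence is at least $11$. The same is then true of $E_0$, $E_1$ and $E_2$.

On the other hand, by \eqref{eqB}, the coefficient of $z^{2m-1}$ in $E_2-2E_1+E_0$ has absolute value $I_m/(2m-1)!$. Using Proposition~\ref{propbound} and the inequality $(2m)!\leq4^m(m!)^2$, we get
\[
\frac{I_m}{(2m-1)!}\geq\frac1{9m^3\,100^m}.
\]
The radius of convergence of $E_2-2E_1+E_0$ is thus at most $10$, which is a contradiction.
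\end{proof}

\section{Further applications}\label{secfurther}

We first draw two consequences from the previous section. We then return to suprema of decreasing subwords in order to study the sum over all weights.

\subsection{Negative coefficients of prescribed degree}

Let $\alpha$ and $\alpha'$ have $n$ and $n'$ parts respectively, and let $c\geq\max_i\alpha'_i$. The recursive definition of key polynomials gives
\[
\kappa_{(\alpha_1+c,\dots,\alpha_n+c,\alpha')}=(x_1\cdots x_n)^c\,\kappa_\alpha(x_1,\dots,x_n)\,\kappa_{\alpha'}(x_{n+1},\dots,x_{n+n'}).
\]
A product of stretched key coefficients is therefore a stretched key coefficient. If $P(t)$ is one, then so is $P(Mt)$ for every positive integer $M$.

\begin{corollary}\label{corodegree}
For every $k\geq1$, there is a stretched key coefficient in which the coefficient of $t^k$ is negative. There is also one that has at least $k$ negative coefficients.
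\end{corollary}

\begin{proof}
By Theorem~\ref{theolinear}, there is a stretched key coefficient $P$ such that $P(0)=1$ and $\lin(P)<0$. Let $D\geq2$ be its degree, and let $p>0$ be its leading coefficient.

The polynomial $1+t$ is the Kostka number $K_{(2t,t,0),(t,t,t)}$, so that $P(t)(1+Mt)^{k-1}$ is a stretched key coefficient. Its coefficient of $t^k$ is $\lin(P)M^{k-1}+O(M^{k-2})$, which is negative for large $M$.

For the second statement, let $R(t)=\sum_ib_it^i$ be a stretched key coefficient with $b_0=1$. In $R(t)P(Mt)$, the coefficient of $t^{D+i}$ is $p\,b_iM^D+O(M^{D-1})$, and that of $t$ is $\lin(P)M+b_1$. For large $M$, this product has more negative coefficients than $R$. We conclude by induction, starting from $R=1$.
\end{proof}

\subsection{Refined Littlewood--Richardson coefficients}

Let $\pi_{w_0}$ be the product of the operators $\pi_i$ along a reduced word for the longest permutation, so that $\pi_{w_0}x^\nu=s_\nu$ for every partition $\nu$ with at most $n$ parts. The refined Littlewood--Richardson coefficients studied in \cite{KRV} are the integers $c^\nu_{\eta,\alpha}$ such that
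\[
\pi_{w_0}\bigl(x^\eta\kappa_\alpha\bigr)=\sum_\nu c^\nu_{\eta,\alpha}\,s_\nu,
\]
where $\eta$ is a partition. When $\alpha$ is weakly increasing, they are the usual Littlewood--Richardson coefficients.

\begin{corollary}
The conclusions of Corollary~\ref{corodegree} also hold for the polynomials of the form $t\mapsto c^{t\nu}_{t\eta,t\alpha}$.
\end{corollary}

\begin{proof}
Given $\alpha$ and $\mu$ with $n$ parts and the same sum $A$, let $\eta=A\cdot(n-1,\dots,1,0)$. If $x^\gamma$ occurs in $\kappa_{t\alpha}$, then the parts of $\gamma$ lie between $0$ and $tA$, so that $t\eta+\gamma$ is a partition. Hence $c^{t(\eta+\mu)}_{t\eta,t\alpha}=K_{t\alpha,t\mu}$.
\end{proof}

\subsection{The sum over all weights for hook shapes}

In Section~\ref{secflows}, the bound on the right key could be read row by row. This is no longer so for the key polynomials that we consider now. For instance, among the tableaux of shape $(2,1)$, the polynomial $\kappa_{(1,0,2)}$ counts the one with rows $13$ and $3$, but not the one with rows $12$ and $3$. Theorem~\ref{theosup} nevertheless gives a simple description.

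Fix a set $B=\{\beta_1<\cdots<\beta_k\}\subseteq\{1,\dots,n\}$ and an element $p\in B$. For integers $a\geq0$ and $b\geq1$, let $\alpha(a,b)$ be the composition whose $i$th part is $a+b$ if $i=p$, is $b$ if $i\in B\setminus\{p\}$, and is $0$ otherwise. Its shape is $(a+b,b^{k-1})$.

Given a column $C=\{c_1<\cdots<c_k\}$, we set $c_{k+1}=\infty$, and we write $C\leq B$ if $c_i\leq\beta_i$ for all $i\leq k$. In that case, we let $\sigma(C)$ be the number of letters $y$ such that
\begin{equation}\label{eqallowed}
c_1\leq y\leq p,\qquad\text{and}\qquad y\leq\beta_i\ \text{ for every $i\leq k$ such that } y<c_{i+1}.
\end{equation}
The letter $c_1$ satisfies these conditions, so that $\sigma(C)\geq1$. Finally, we let $\Omega_C(b)$ be the number of fillings of the diagram of the partition $(c_k-k,\dots,c_1-1)$ with entries in $\{1,\dots,b\}$ that weakly increase along rows and columns. This is the order polynomial of the diagram. The order polynomial of any straight or skew diagram has nonnegative coefficients \cite{FMP}.

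\begin{theorem}\label{theohook}
We have
\begin{equation}\label{eqhook}
\kappa_{\alpha(a,b)}(1,\dots,1)=\sum_{C\leq B}\Omega_C(b)\binom{a+\sigma(C)-1}{\sigma(C)-1},
\end{equation}
which is a polynomial in $a$ and $b$ with nonnegative coefficients. In particular, the polynomial \eqref{eqdim} has nonnegative coefficients whenever $\alpha^+$ is a hook.
\end{theorem}

\begin{proof}
A tableau $T$ of shape $(a+b,b^{k-1})$ consists of a rectangular tableau with $k$ rows and $b$ columns, whose last column we denote by $C$, followed in the first row by letters $y_1\leq\cdots\leq y_a$ that are at least $c_1$. The tableau $\key(\alpha(a,b))$ has $b$ columns equal to $B$, followed by $a$ columns equal to $\{p\}$. By Theorem~\ref{theosup}, the bound on the last $a$ columns of $K_+(T)$ says that $y_l\leq p$ for all $l$.

Now let $j\leq b$ and $1\leq i\leq k$, and consider the letter in position $k+1-i$ of a word in $W(T_j)$. It comes from one of the first $i$ rows. If it lies in the rectangle, then it is at most $c_i$, and this value is attained by the word $c_k\cdots c_1$. If it is some $y_l$, then it is less than $c_{i+1}$. Indeed, there is nothing to prove when $i=k$, and otherwise the previous letter lies in the rectangle and is at most $c_{i+1}$. Conversely, every $y_l<c_{i+1}$ occurs in position $k+1-i$ of the decreasing subword $c_k\cdots c_{i+1}y_l$.

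By Theorem~\ref{theosup}, the entry of $K_+(T)$ in row $i$ and column $j$ is thus the largest among $c_i$ and the letters $y_l<c_{i+1}$. It follows that $K_+(T)\leq\key(\alpha(a,b))$ if and only if $C\leq B$ and every $y_l$ satisfies \eqref{eqallowed}.

Once $C$ is fixed, the number of choices for $y_1,\dots,y_a$ is the binomial coefficient in \eqref{eqhook}. The rectangles with last column $C$ are the chains of columns $C_1\leq\cdots\leq C_b=C$. These correspond to the chains of $b$ weakly increasing partitions that end with $(c_k-k,\dots,c_1-1)$, and there are $\Omega_C(b)$ of them. This proves \eqref{eqhook}. Each factor on its right-hand side has nonnegative coefficients. Finally, if $\alpha^+$ is a hook, then $\alpha=\alpha(a,1)$ for some $B$, $p$ and $a$, and we have $t\alpha=\alpha(ta,t)$ for $t\geq1$.
\end{proof}

\begin{example}
For $\alpha=(1,0,2)$ we have $B=\{1,3\}$ and $p=3$. The columns $C\leq B$ are $\{1,2\}$ and $\{1,3\}$, for which the letters allowed by \eqref{eqallowed} are respectively $1,2,3$ and $1,3$. Hence
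\[
\kappa_{(t,0,2t)}(1,1,1)=\binom{t+2}{2}+t(t+1).
\]
\end{example}

\end{document}
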